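\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, latexsym}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\x}{{\sf x}}
\newcommand{\g}{{\sf g}}
\newcommand{\Man}{{\sf Man}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\OO}[1]{[{\mathcal O}_{X_{#1}}]}
\DeclareMathOperator{\wt}{{\tt wt}}
\DeclareMathOperator{\lwt}{{\tt levelwt}}
\DeclareMathOperator{\level}{{\tt level}}
\newcommand{\smalltab}[4]{%
\begin{tikzpicture}[scale=0.8,baseline=20pt]
\fill[lightgray] (0,1) rectangle (1,2);
\draw (0,0) grid (2,2);
\node at (1.5,1.5) {$#1$};
\node at (0.5,0.6) {$#2$};
\node at (1.5,0.6) {$#3$};
\node[fill=white,inner sep=0pt] at (0.5,0) {$#4$};
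\end{tikzpicture}}

\begin{document}
\pagestyle{plain}

\title{A short proof of the genomic tableau rule for equivariant $K$-theory of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the rule of [O.~Pechenik-A.~Yong '17] for multiplying Schubert
structure sheaves in the torus-equivariant $K$-theory of a Grassmannian. No \emph{jeu de taquin}
is needed. Instead, we replace each label of a genomic tableau by one integer, its \emph{level}.
The rule then comes from expanding a product of matrices of [S.~Fomin-A.~N.~Kirillov '94] by
means of two local identities. The overall plan is that of [J.~Stembridge '02] for the classical
Littlewood-Richardson rule.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Overview}
Fix $0<k<n$, put $m:=n-k$, and let $X={\rm Gr}_k({\mathbb C}^n)$. Each Young diagram
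$\lambda\subseteq k\times m$ indexes a fixed point $e_\lambda\in X$ of the diagonal torus
${\sf T}$ and a {\bf Schubert variety} $X_\lambda=\overline{{\sf B}_-e_\lambda}$ of codimension
$|\lambda|$. The classes $\OO{\lambda}$ are a basis of $K_{\sf T}(X)$ over
$\KK:={\mathbb Z}[t_1^{\pm1},\ldots,t_n^{\pm1}]$. Hence there are unique {\bf structure
coefficients} $K_{\lambda,\mu}^\nu\in\KK$ with
\[\OO{\lambda}\cdot\OO{\mu}=\sum_{\nu\subseteq k\times m}K_{\lambda,\mu}^\nu\OO{\nu}.\]

O.~Pechenik-A.~Yong \cite{PY} expressed $K_{\lambda,\mu}^\nu$ as a sum over \emph{genomic
tableaux}. Their theorem solves a common generalization of the problems treated by A.~Buch
\cite{Buch} and A.~Knutson-T.~Tao \cite{KT}, and it exhibits the positivity of
D.~Anderson-S.~Griffeth-E.~Miller \cite{AGM}. From it they derived a conjecture of
H.~Thomas-A.~Yong \cite{TY} and, in \cite{PY2}, a corrected form of the puzzle conjecture of
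A.~Knutson-R.~Vakil. The proof in \cite{PY} verifies a recurrence through a genomic \emph{jeu de
taquin}, whose analysis takes eight sections and three appendices.

Other rules for the same coefficients have since been obtained from integrable vertex models of
higher rank, by M.~Wheeler-P.~Zinn-Justin \cite{WZJ} and, in wider settings, by
A.~Knutson-P.~Zinn-Justin \cite{KZJ} and N.~Fan-P.~Guo-R.~Xiong \cite{FGX}. These are puzzle
rules, and a further argument would be needed to pass from them to genomic tableaux; indeed
\cite[\S1.1]{WZJ} points out that the rule found there uses fewer puzzles than that of
\cite{PY2}. We know of no earlier proof of the genomic rule besides the original.

This paper proves the genomic rule (Theorem~\ref{thm:main}) directly. No result of \cite{PY} is
used, and the only geometric input is the standard description of Schubert classes by double
Grothendieck polynomials. All cancellation takes place in one identity
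(Lemma~\ref{lem:forced}), which also explains why only the \emph{productive} boxes of a tableau
carry a weight.

Several ingredients are borrowed. The plan is J.~Stembridge's \cite{Stembridge}: multiply by a
symmetric generating function, discard the terms that a symmetrizing operator kills, and
identify the generating function at the end by setting $\lambda=\emptyset$. V.~Kreiman
\cite{Kreiman} carried this out in equivariant cohomology, and T.~Ikeda-T.~Shimazaki \cite{IS}
in ordinary $K$-theory; these are the closest precedents of our argument. They use involutions
of Bender-Knuth type. We use instead the matrix product and Yang-Baxter relation of
S.~Fomin-A.~N.~Kirillov \cite{FK}. Reading a tableau as a word in Hecke generators goes back to
S.~Fomin-C.~Greene \cite{FG} and to \cite{BKSTY}, and A.~Buch-M.~Samuel \cite[\S6]{BS} give a
rule of this form for the non-equivariant coefficients. The identification of genes with boxes
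of $\mu$ occurs in \cite[\S4]{PY}. What we add is the passage to levels and the expansion of
Section~\ref{sec:expansion}.

\subsection{Genomic tableaux}
We recall the definitions of \cite[\S1]{PY}. All diagrams lie in $k\times m$. The box in row $r$
and column $c$ is $(r,c)$, the right neighbor of a box $\x$ is $\x^\rightarrow$, and column $c$
of $\lambda$ has length $\lambda'_c$. The {\bf edges} of $\nu/\lambda$ are the lower edges of the
positions $(r,c)$ with $1\leq c\leq m$ and $\lambda'_c\leq r\leq\nu'_c$; for $r=0$ this means the
top border of the rectangle.

An (edge-labeled) {\bf genomic tableau} $T$ of shape $\nu/\lambda$ and {\bf content} $\mu$ has one
label $i_j$ in each box and a set of such labels on each edge. The symbols that occur must be
exactly the $i_j$ with $1\leq j\leq\mu_i$; they are the {\bf genes}, and $i$ is the {\bf family}
of $i_j$. A label {\bf sits at} $(r,c)$ if it lies in that box or on its lower edge. It is
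{\bf too high} if moreover its family exceeds $r$. Call $T$ {\bf semistandard} when:
\begin{itemize}
\item[(S.1)] if $i_j\in\x$ and $i'_{j'}\in\x^\rightarrow$, then $i<i'$, or $i=i'$ and $j<j'$;
\item[(S.2)] families strictly increase down each column;
\item[(S.3)] the labels on any one edge have distinct families;
\item[(S.4)] within a family, subscripts weakly increase from west to east.
\end{itemize}

\subsection{The ballot property}
The {\bf reading word} of $T$ takes the columns from right to left and reads each from top to
bottom, listing the labels of an edge by increasing family. A {\bf genotype} is a subword that
keeps exactly one occurrence of each gene. It is {\bf ballot} if, for all $i$, no prefix has more
labels of family $i+1$ than of family $i$. The tableau $T$ is {\bf ballot} when every genotype is.

\subsection{Tableau weights and the main theorem}
Set $\Man(r,c):=k-r+c$. If the label $\ell=i_j$ sits at $\x=(r,c)$, define its {\bf level} by
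\begin{equation}\label{eqn:level}
\level(\ell):=r-i+(\mu_i-j)+1+\Man(\x).
\end{equation}
(In \cite{PY} this index has no name, and $\mu_i-j$ is written $N_{i_j}$.) A box $\x$ of
$\nu/\lambda$ is {\bf productive} unless $\x$ and $\x^\rightarrow$ hold labels of the same family.
Let $d(T)$ be the number of labels of $T$ minus $|\mu|$. The {\bf weight} of $T$ is
\begin{equation}\label{eqn:wt}
\wt T:=(-1)^{d(T)}
\prod_{\substack{\ell\text{ on the lower}\\ \text{edge of }\x}}
\left(1-\frac{t_{\Man(\x)}}{t_{\level(\ell)}}\right)
\prod_{\substack{\ell\in\x\\ \x\text{ productive}}}\frac{t_{\Man(\x)+1}}{t_{\level(\ell)}}.
\end{equation}
Let $L_{\lambda,\mu}^\nu:=\sum_T\wt T$, summed over the ballot semistandard genomic tableaux of
shape $\nu/\lambda$ and content $\mu$ in which no label is too high.

\begin{theorem}[{O.~Pechenik-A.~Yong \cite[Theorem~1.3]{PY}}]\label{thm:main}
$K_{\lambda,\mu}^\nu=L_{\lambda,\mu}^\nu$ for all $\lambda,\mu,\nu\subseteq k\times m$.
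\end{theorem}

\begin{example}\label{exa:intro}
For ${\rm Gr}_2({\mathbb C}^4)$, take $\lambda=(1)$, $\mu=(2,1)$ and $\nu=(2,2)$. Two tableaux
contribute:
\[T_1=\smalltab{1_2}{1_1}{2_1}{}\qquad\text{and}\qquad T_2=\smalltab{1_2}{1_1}{2_1}{2_1}\ .\]
They give
$K_{\lambda,\mu}^\nu=\frac{t_2}{t_4}-\bigl(1-\frac{t_1}{t_2}\bigr)\frac{t_2}{t_4}
=\frac{t_1}{t_4}$.\qed
\end{example}

\subsection{Organization}
Section~\ref{sec:level} rewrites $L_{\lambda,\mu}^\nu$ in terms of \emph{level tableaux}.
Section~\ref{sec:structure} reduces Theorem~\ref{thm:main} to two statements about a product of
matrices. These are proved in Sections~\ref{sec:exchange} and~\ref{sec:expansion}.

\section{Level tableaux and a reformulation of Theorem~\ref{thm:main}}\label{sec:level}

\subsection{Level tableaux}
For $a\in{\mathbb Z}$, define a matrix $u_a$ with rows and columns indexed by the diagrams
$\alpha\subseteq k\times m$. Viewing $\alpha$ as a row vector,
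\[\alpha u_a:=\begin{cases}
\alpha\cup\{\g\}&\text{if $\alpha$ has an addable box $\g\in k\times m$ with $\Man(\g)=a$,}\\
-\alpha&\text{if $\alpha$ has a removable box $\g$ with $\Man(\g)=a$,}\\
0&\text{otherwise.}\end{cases}\]
So $u_a=0$ unless $1\leq a<n$. Record the border of $\alpha$, from the southwest corner of the
rectangle to the northeast corner, as a word in $n$ north and east steps. Then for $1\leq a<n$,
the matrix $u_a$ involves only steps $a$ and $a+1$, on which it acts by
\begin{equation}\label{eqn:local}
{\sf NE}\mapsto{\sf EN},\qquad{\sf EN}\mapsto-{\sf EN},\qquad
{\sf NN}\mapsto0,\qquad{\sf EE}\mapsto0.
\end{equation}
In particular, at most one box $\g$ with $\Man(\g)=a$ is addable or removable.

A {\bf level tableau} $D$ of shape $\nu/\lambda$ has an element of $\{1,\ldots,n\}$ in each box
and a subset of $\{1,\ldots,n\}$ on each edge, so that:
\begin{itemize}
\item[(L.1)] box entries weakly decrease from left to right in each row;
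\item[(L.2)] all entries strictly decrease down each column.
\end{itemize}
Read $D$ by columns from right to left, each in decreasing order. Write down $u_{q-c}$ for an
entry $q$ in column $c$, and let $u(D)$ be the resulting product. Let $\lwt D$ be the product of
the following factors:
\begin{itemize}
\item $1-t_{\Man(\x)}/t_q$ for each entry $q$ on the lower edge of a position $\x$;
\item $t_{\Man(\x)+1}/t_q$ for each entry $q$ in a box $\x$, unless $\x^\rightarrow$ also holds $q$.
\end{itemize}

The goal of this section is:

\begin{proposition}\label{prop:reformulation}
$L_{\lambda,\mu}^\nu=\sum_D\lwt D\cdot u(D)_{\emptyset,\mu}$, summed over all level tableaux $D$
of shape $\nu/\lambda$.
\end{proposition}

\begin{example}
Replacing the labels of $T_2$ in Example~\ref{exa:intro} by their levels gives
\[D=\smalltab{4}{4}{3}{2}\qquad\text{with}\qquad u(D)=u_2u_1u_3u_1.\]
These factors act by $\emptyset\mapsto(1)\mapsto(1,1)\mapsto(2,1)\mapsto-(2,1)$, which recovers
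both the content and the sign of $T_2$.\qed
\end{example}

\subsection{Growth words}
From now on, identify the gene $i_j$ with the box $(i,\mu_i+1-j)$ of $\mu$. Then
(\ref{eqn:level}) says that an occurrence of the gene $\g$ in column $c$ has level
\begin{equation}\label{eqn:level2}
c+\Man(\g).
\end{equation}
Write $(i,l)\lhd(i',l')$ if the two boxes are distinct, $i\leq i'$ and $l\leq l'$. A {\bf growth
word} for $\mu$ is a word in the boxes of $\mu$, using each at least once, in which every $\g$
precedes every $\g'$ whenever $\g\lhd\g'$.

\begin{lemma}\label{lem:growth}
Given integers $a_1,\ldots,a_N$, there is at most one growth word $\g_1\cdots\g_N$ for $\mu$ with
$\Man(\g_s)=a_s$ for all $s$. The entry $(u_{a_1}\cdots u_{a_N})_{\emptyset,\mu}$ equals
$(-1)^{N-|\mu|}$ if there is one, and $0$ otherwise.
\end{lemma}
\begin{proof}
Put $\alpha_s:=\{\g_1,\ldots,\g_s\}$. Being a growth word means that $\alpha_N=\mu$ and each
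$\alpha_s$ is a Young diagram from which $\g_s$ is removable. Given the diagram $\alpha_{s-1}$,
the latter says that $\g_s$ is addable to or removable from $\alpha_{s-1}$. So $a_s$ leaves at
most one choice for $\g_s$. If it leaves none, then $\alpha_{s-1}u_{a_s}=0$. Otherwise
$\alpha_{s-1}u_{a_s}=\pm\alpha_s$, with a minus sign exactly when $\g_s$ has occurred before.
\end{proof}

Let ${\mathcal T}$ be the set of ballot semistandard genomic tableaux of shape $\nu/\lambda$ and
content $\mu$, \emph{allowing} labels that are too high. We weight them by (\ref{eqn:wt}).

\begin{lemma}\label{lem:ballot}
A genomic tableau of content $\mu$ that satisfies {\rm(S.2)} and {\rm(S.3)} is ballot and
satisfies {\rm(S.4)} if and only if its reading word is a growth word for $\mu$.
\end{lemma}
\begin{proof}
The labels of one family lie in distinct columns. So (S.4) says that every $(i,l)$ is read
before every $(i,l+1)$. Granting this, the $l$th label of family $i$ in a genotype is the chosen
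occurrence of $(i,l)$. The genotype is therefore ballot exactly when the chosen $(i,l)$ precedes
the chosen $(i+1,l)$, for all $(i+1,l)\in\mu$. The choices are independent, so the tableau is
ballot exactly when every $(i,l)$ is read before every $(i+1,l)$. These two kinds of relations
generate $\lhd$.
\end{proof}

\begin{lemma}\label{lem:bijection}
Replacing each label by its level is a bijection $T\mapsto D$ from ${\mathcal T}$ to the set of
level tableaux of shape $\nu/\lambda$ with $u(D)_{\emptyset,\mu}\neq0$. Moreover,
$\wt T=\lwt D\cdot u(D)_{\emptyset,\mu}$.
\end{lemma}
\begin{proof}
A {\bf growth filling} places a gene in each box of $\nu/\lambda$ and an ordered list of genes on
each edge, so that the reading word is a growth word for $\mu$. By Lemma~\ref{lem:ballot},
${\mathcal T}$ consists of the growth fillings that satisfy (S.1) and whose families strictly
increase as each column is read. We translate these two conditions into levels.

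\smallskip
\noindent{\sf (Columns):} Suppose $\g'$ is read immediately after $\g$, in the same column. Then
$\g'\lhd\g$ is impossible. If $\g\lhd\g'$, the two boxes are adjacent, since a box between them in
the order $\lhd$ would have to be read between them. This leaves two cases. If $\g'$ is the lower
neighbor of $\g$ or is strictly south and strictly west of it, the family increases and $\Man$
decreases. If $\g'$ is $\g$, is its right neighbor, or is strictly north and strictly east of it,
neither happens. By (\ref{eqn:level2}), the families in a column strictly increase if and only if
the levels strictly decrease. Assume from now on that this holds in every column.

\smallskip
\noindent{\sf (Range):} We claim that
\begin{equation}\label{eqn:spread}
\text{if $(i,l)\lhd(i',l')$ occur in columns $c$ and $c'$ respectively, then $c-c'\geq l'-l$.}
\end{equation}
Join the two genes by a path of down and right steps in $\mu$, and pick an occurrence of each
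intermediate gene. These occurrences are read in order, so their columns weakly decrease. The
decrease is strict at each right step, because a column holds at most one label of a family. This
proves (\ref{eqn:spread}). Comparing with the gene $(1,1)$, we get $c'+l'\leq m+1$ for any
occurrence of any gene $(i',l')$ in a column $c'$. Its level $c'+k-i'+l'$ thus lies in
$\{1,\ldots,n\}$.

\smallskip
\noindent{\sf (Rows):} Let $(i,l)\in\x$ and $(i',l')\in\x^\rightarrow$. Here (S.1) asks that
$i<i'$, or that $i=i'$ and $l>l'$. The level in $\x$ exceeds the level in $\x^\rightarrow$ by
\[\delta:=(i'-i)+(l-l')-1.\]
If $i<i'$, then $l>l'$ because $(i',l')$ is read first. So (S.1) holds and $\delta>0$. If
$i\geq i'$, then $l-l'\leq1$ by (\ref{eqn:spread}). So $\delta\leq0$, with equality exactly when
$i=i'$ and $l=l'+1$, that is, exactly when (S.1) holds. Hence (S.1) is equivalent to (L.1), and
when they hold, $\x$ is productive if and only if $\delta\neq0$.

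\smallskip
Thus ${\mathcal T}$ is the set of growth fillings whose levels form a level tableau $D$, with each
edge listed in decreasing order. By (\ref{eqn:level2}) and Lemma~\ref{lem:growth}, a given $D$
comes from one such filling $T$ if $u(D)_{\emptyset,\mu}\neq0$, and from none otherwise. In the
former case $u(D)_{\emptyset,\mu}=(-1)^{d(T)}$, and the remaining factors of (\ref{eqn:wt}) are
those of $\lwt D$.
\end{proof}

The next lemma has cohomological analogues in \cite{Kreiman,TY}.

\begin{lemma}\label{lem:toohigh}
If $T\in{\mathcal T}$ has a label that is too high, then $\wt T=0$.
\end{lemma}
\begin{proof}
By (S.1) and (S.2), adding to $\lambda$ the boxes with labels of family at most $i$ gives a Young
diagram. Let $r_i(c)$ be the length of its column $c$, which weakly decreases in $c$. A label of
family $i$ in column $c$ sits at $(r_i(c),c)$, and it is an edge label exactly when
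$r_i(c)=r_{i-1}(c)$.

Let $i$ be the least family with a label that is too high. Let $\ell$ be the eastmost label of
that family, say in column $c$. Then $r_i(c)\leq i-1$, and $\ell$ is an occurrence of $(i,1)$. We
also have $r_{i-1}(c)\geq i-1$. This is trivial for $i=1$; for $i>1$ it holds because the gene
$(i-1,1)$ occurs weakly east of $\ell$ and is not too high. Hence $r_{i-1}(c)=r_i(c)=i-1$, and
$\ell$ is an edge label sitting at $(i-1,c)$. Its level is $c+k-i+1=\Man(i-1,c)$, so its factor in
(\ref{eqn:wt}) vanishes.
\end{proof}

Proposition~\ref{prop:reformulation} follows from Lemmas~\ref{lem:bijection}
and~\ref{lem:toohigh}.\qed

\section{Structure of the proof of Theorem~\ref{thm:main}}\label{sec:structure}

\subsection{Schubert classes}
Let $s_c$ exchange the variables $x_c$ and $x_{c+1}$. The {\bf Demazure operators}
\[\pi_cf:=\frac{x_{c+1}f-x_c\,s_cf}{x_{c+1}-x_c}\]
on $\KK[x_1,\ldots,x_n]$ satisfy the braid relations. Also $\pi_c1=1$, $\pi_cx_c=0$, and $\pi_c$
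commutes with multiplication by $s_c$-invariants. The {\bf double Grothendieck polynomials} of
A.~Lascoux-M.-P.~Sch\"utzenberger \cite{LS}, with second alphabet $t_n,\ldots,t_1$, are defined
for $w\in S_n$ by
\[{\mathfrak G}_{w_0}:=\prod_{1\leq c<q\leq n}\left(1-\frac{x_c}{t_q}\right)
\qquad\text{and}\qquad
{\mathfrak G}_{ws_c}:=\pi_c{\mathfrak G}_w\ \text{ if }w(c)>w(c+1).\]

For a diagram $\lambda$ and $1\leq c\leq m$, set $p_c(\lambda):=\Man(\lambda'_c,c)$. This
identifies diagrams with sequences $1\leq p_1<\cdots<p_m\leq n$, and adding a box to column $c$
lowers $p_c$ by one. Let $w_\lambda\in S_n$ list the $m$ numbers $n+1-p_c(\lambda)$ in increasing
order, followed by the other numbers in increasing order. We use two standard facts, with the
characters $t_i$ normalized as in \cite{PY}:
\begin{itemize}
\item[(K.1)] Restriction to the fixed points is an injective $\KK$-algebra map
$K_{\sf T}(X)\to\prod_\rho\KK$ \cite{KK}.
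\item[(K.2)] ${\mathfrak G}_{w_\lambda}$ involves only $x_1,\ldots,x_m$, and the restriction of
$\OO{\lambda}$ to $e_\rho$ is its value at $x_c=t_{p_c(\rho)}$ ($1\leq c\leq m$); see \cite{LS,FL}
and \cite[Theorem~4.5]{WY}.
\end{itemize}
We regard (K.1) as an inclusion. Let $\pi$ be the product of the $\pi_c$ along any reduced word
for the longest element of $S_m$. Define a $\KK$-linear map
\[\Pi:\KK[x_1,\ldots,x_m]\to\prod_\rho\KK,\qquad
\Pi(f):=\bigl((\pi f)(t_{p_1(\rho)},\ldots,t_{p_m(\rho)})\bigr)_\rho.\]
Finally, for any $p\in\{0,\ldots,n\}^m$, put
\[F_p:=\prod_{c=1}^m\ \prod_{q=p_c+1}^n\left(1-\frac{x_c}{t_q}\right),
\qquad\text{and}\qquad F_\lambda:=F_{p(\lambda)}.\]

\begin{lemma}\label{lem:Pi}
Let $f,g\in\KK[x_1,\ldots,x_m]$.
\begin{itemize}
\item[(I)] $\Pi(F_\lambda)=\OO{\lambda}$.
\item[(II)] If $g$ is symmetric, then $\Pi(fg)=\Pi(f)\Pi(g)$.
\item[(III)] If $s_cf=\frac{x_{c+1}}{x_c}f$ for some $1\leq c<m$, then $\Pi(f)=0$.
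\item[(IV)] If $p_1=0$, then $\Pi(F_pf)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
(I): Recall that if the Lehmer code $\kappa$ of $w$ is weakly decreasing, then
\[{\mathfrak G}_w=\prod_c\prod_{q>n-\kappa_c}\left(1-\frac{x_c}{t_q}\right).\]
Indeed, this holds for $w_0$. For $w\neq w_0$, take the least $c$ with $\kappa_c=\kappa_{c+1}$.
The code of $ws_c$ is $\kappa$ with $\kappa_c$ raised by one, so the formula holds for $ws_c$ by
downward induction, and $\pi_c$ removes the one extra factor. Now, reversing the first $m$ values
of $w_\lambda$ gives the permutation with code $(n-p_1(\lambda),\ldots,n-p_m(\lambda),0,\ldots,0)$.
Its polynomial is $F_\lambda$. Hence $\pi F_\lambda={\mathfrak G}_{w_\lambda}$, and (K.2) applies.

(II): We have $\pi(fg)=g\,\pi f$ and $\pi g=g$.

(III): Here $\pi_cf=0$, and the reduced word may be chosen so that $\pi_c$ acts first.

(IV): The polynomial $\pi(F_pf)$ is a combination of the $w(F_pf)$, $w\in S_m$, whose coefficients
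have only differences $x_c-x_{c'}$ in their denominators. Since $\prod_{q=1}^n(1-x_1/t_q)$ divides
$F_p$, every term vanishes when the $x$'s are set to distinct $t$'s.
\end{proof}

\subsection{The key expansion}
Following \cite{FK}, set $h_a(\xi):=1+(1-\xi)u_a$. Define $R_0:=1$ and, for $1\leq q\leq n$,
\[C_q:=h_{q-m}\Bigl(\frac{x_m}{t_q}\Bigr)\cdots h_{q-2}\Bigl(\frac{x_2}{t_q}\Bigr)
h_{q-1}\Bigl(\frac{x_1}{t_q}\Bigr)\qquad\text{and}\qquad R_q:=C_qR_{q-1}.\]
For matrices $A,B$ over $\KK[x_1,\ldots,x_m]$, write $A\equiv B$ if $\Pi$ kills every entry of
$A-B$. This relation is preserved by sums and by multiplication by matrices over $\KK$.

\begin{proposition}\label{prop:symmetric}
The polynomial $G_\mu:=(R_n)_{\emptyset,\mu}$ is symmetric in $x_1,\ldots,x_m$.
\end{proposition}

\begin{proposition}[Key expansion]\label{prop:key}
For every $\lambda\subseteq k\times m$,
\[F_\lambda R_n\equiv\sum_{\nu}\sum_D\lwt D\cdot F_\nu\,u(D),\]
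where $D$ runs over the level tableaux of shape $\nu/\lambda$.
\end{proposition}

These are proved in Sections~\ref{sec:exchange} and~\ref{sec:expansion}, respectively.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply $\Pi$ to the $(\emptyset,\mu)$ entry of the key expansion. By
Propositions~\ref{prop:reformulation} and~\ref{prop:symmetric} and Lemma~\ref{lem:Pi}(I,\,II),
\begin{equation}\label{eqn:almost}
\OO{\lambda}\cdot\Pi(G_\mu)=\sum_\nu L_{\lambda,\mu}^\nu\OO{\nu}.
\end{equation}
It remains to show that $\Pi(G_\mu)=\OO{\mu}$. For this take $\lambda=\emptyset$, so that
$\OO{\lambda}=1$, and let $T$ contribute to $L_{\emptyset,\mu}^\nu$. By (S.2), a label sitting at
$(r,c)$ has family at least $r$, and more than $r$ if it is an edge label. No label is too high,
so $T$ has no edge labels and row $i$ holds precisely the labels of family $i$. By (S.1), that row
reads $i_1,\ldots,i_{\mu_i}$. Thus $\nu=\mu$ and $T$ is unique. This tableau is indeed semistandard
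and ballot. Its productive boxes are the $\x=(i,\mu_i)$, whose labels have level $\Man(\x)+1$, so
its weight is $1$. Hence (\ref{eqn:almost}) reads $\Pi(G_\mu)=\OO{\mu}$.
\end{proof}

\section{The exchange relation}\label{sec:exchange}

The arguments of this section are those of \cite{FK}; we include them for completeness.

\begin{lemma}\label{lem:relations}
We have $u_a^2=-u_a$, and $u_au_b=u_bu_a$ if $|a-b|\geq2$. If $|a-b|=1$, then $u_au_bu_a=0$ and
\begin{equation}\label{eqn:YB}
h_a(\eta)\,h_b(\xi\eta)\,h_a(\xi)=h_b(\xi)\,h_a(\xi\eta)\,h_b(\eta).
\end{equation}
\end{lemma}
\begin{proof}
The first two relations are clear from (\ref{eqn:local}). If a border word survives $u_a$, its
steps $a,a+1$ are then ${\sf EN}$. If it next survives $u_{a+1}$ or $u_{a-1}$, they become
${\sf EE}$ or ${\sf NN}$, which $u_a$ kills. So $u_au_bu_a=0$. The left side of (\ref{eqn:YB}) now
expands to
\[1+(1-\xi\eta)\bigl(u_a+u_b+(1-\eta)u_au_b+(1-\xi)u_bu_a\bigr),\]
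which is unchanged on exchanging $(a,\eta)$ with $(b,\xi)$.
\end{proof}

Let $s_c$ act on matrices entry by entry.

\begin{lemma}[Exchange relation]\label{lem:exchange}
For $0\leq q\leq n$ and $1\leq c<m$,
\[s_cR_q=h_{q-c}\Bigl(\frac{x_{c+1}}{x_c}\Bigr)R_q.\]
\end{lemma}
\begin{proof}
We induct on $q$. The case $q=0$ holds because $u_{-c}=0$. For $q>0$, put $a:=q-c$,
$\xi:=x_c/t_q$ and $\eta:=x_{c+1}/x_c$. The factors of $C_q$ that involve $x_c$ or $x_{c+1}$ are
$h_{a-1}(\xi\eta)h_a(\xi)$. The factors to their left commute with $u_a$, and those to their right
commute with $u_{a-1}$. So (\ref{eqn:YB}) with $b=a-1$ gives $h_a(\eta)C_q=(s_cC_q)h_{a-1}(\eta)$.
Multiply on the right by $R_{q-1}$, and use the inductive hypothesis
$h_{a-1}(\eta)R_{q-1}=s_cR_{q-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:symmetric}]
For $c<m$ we have $n-c>k$, so $\emptyset\,u_{n-c}=0$. By Lemma~\ref{lem:exchange}, $s_c$ fixes row
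$\emptyset$ of $R_n$.
\end{proof}

\section{Proof of the key expansion}\label{sec:expansion}

\subsection{Two local identities}
Fix $1\leq q\leq n$. We remove the factors of $C_q$ one at a time. Set
\[M_0:=R_{q-1}\qquad\text{and}\qquad M_c:=h_{q-c}\Bigl(\frac{x_c}{t_q}\Bigr)M_{c-1}
\quad(1\leq c\leq m),\]
so that $M_m=R_q$. Let $\varepsilon_c$ be the $c$th unit vector. If $p_c\geq1$, then
$F_{p-\varepsilon_c}=(1-x_c/t_{p_c})F_p$.

\begin{lemma}[Free move]\label{lem:free}
If $p_c\geq1$, then
\[F_pM_c=F_pM_{c-1}+\Bigl(1-\frac{t_{p_c}}{t_q}\Bigr)F_p\,u_{q-c}M_{c-1}
+\frac{t_{p_c}}{t_q}F_{p-\varepsilon_c}\,u_{q-c}M_{c-1}.\]
\end{lemma}
\begin{proof}
Use $1-\frac{x_c}{t_q}=\bigl(1-\frac{t_{p_c}}{t_q}\bigr)
+\frac{t_{p_c}}{t_q}\bigl(1-\frac{x_c}{t_{p_c}}\bigr)$.
\end{proof}

\begin{lemma}[Forced move]\label{lem:forced}
If $c<m$ and $p_c=p_{c+1}\geq1$, then
\[F_p\,u_{q-c-1}M_c\equiv F_{p-\varepsilon_c}\,u_{q-c-1}u_{q-c}M_{c-1}.\]
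\end{lemma}
\begin{proof}
Put $a:=q-c$ and $\eta:=x_{c+1}/x_c$. The left side minus the right side is
\[A+\Bigl(\frac1{t_{p_c}}-\frac1{t_q}\Bigr)B,\qquad\text{where}\quad
A:=F_p\,u_{a-1}M_{c-1}\quad\text{and}\quad B:=x_cF_p\,u_{a-1}u_aM_{c-1}.\]
The factors of $M_{c-1}$ in front of $R_{q-1}$ are fixed by $s_c$ and commute with $u_{a-1}$. So
Lemma~\ref{lem:exchange} gives $s_cM_{c-1}=h_{a-1}(\eta)M_{c-1}$. By Lemma~\ref{lem:relations},
\[u_{a-1}h_{a-1}(\eta)=\eta\,u_{a-1}\qquad\text{and}\qquad
u_{a-1}u_ah_{a-1}(\eta)=u_{a-1}u_a.\]
Also $s_cF_p=F_p$, since $p_c=p_{c+1}$, and $s_cx_c=\eta x_c$. Hence $s_cA=\eta A$ and
$s_cB=\eta B$. By Lemma~\ref{lem:Pi}(III), $A\equiv B\equiv0$.
\end{proof}

\subsection{Strips}
A {\bf $q$-strip} is a (possibly empty) level tableau whose entries all equal $q$. To build a
$q$-strip with inner shape $\rho$, one gives each column either nothing, or a $q$ on the edge at
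the bottom of that column of $\rho$, or a new box holding $q$. The new boxes must lie in
$k\times m$, and the only other constraint is:
\begin{itemize}
\item[($*$)] if $\rho'_c=\rho'_{c+1}$ and column $c+1$ receives a box, then so does column $c$.
\end{itemize}

\begin{lemma}\label{lem:strip}
For every $\rho\subseteq k\times m$,
\[F_\rho R_q\equiv\sum_\sigma\sum_S\lwt S\cdot F_\sigma\,u(S)R_{q-1},\]
where $S$ runs over the $q$-strips of shape $\sigma/\rho$.
\end{lemma}
\begin{proof}
Start from $F_\rho M_m$ and treat the columns in the order $c=m,\ldots,1$. On reaching column $c$,
each term is a matrix over $\KK$ times $F_pM_c$, and records a choice for each column east of $c$.
Here $p$ is obtained from $p(\rho)$ by lowering by one the coordinates of the columns that have
received a box. In particular $p_c=p_c(\rho)\geq1$, and $p_c\leq p_{c+1}$ if $c<m$.

\smallskip
\noindent{\sf Case 1: ($c=m$ or $p_c<p_{c+1}$):} Apply Lemma~\ref{lem:free}. Its three terms give
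column $c$ nothing, an edge entry $q$, or a box holding $q$. The edge lies under a position with
$\Man=p_c$. The box $\x$ has $\Man(\x)+1=p_c$, and there is no $q$ in $\x^\rightarrow$. So the
scalar factors are those of $\lwt S$.

\smallskip
\noindent{\sf Case 2: ($p_c=p_{c+1}$):} This happens exactly when the hypothesis of ($*$) holds.
Column $c+1$ has just received a box, so the matrix in front of $F_pM_c$ ends in $u_{q-c-1}$.
Apply Lemma~\ref{lem:forced}. It gives column $c$ the box required by ($*$), with scalar factor
$1$. This again agrees with $\lwt S$, since the right neighbor of that box holds $q$.

\smallskip
In both cases an entry in column $c$ appends the factor $u_{q-c}$, as in $u(S)$. At the end, $p$
is strictly increasing. The terms with a box below row $k$ are therefore those with $p_1=0$, and
they are $\equiv0$ by Lemma~\ref{lem:Pi}(IV). What remains is the stated sum.
\end{proof}

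\begin{proof}[Proof of Proposition~\ref{prop:key}]
Apply Lemma~\ref{lem:strip} for $q=n,n-1,\ldots,1$. Since $R_0=1$, we obtain
\[F_\lambda R_n\equiv\sum\lwt S_n\cdots\lwt S_1\cdot F_\nu\,u(S_n)\cdots u(S_1).\]
The sum is over sequences in which $S_q$ is a $q$-strip, $S_n$ has inner shape $\lambda$, and the
inner shape of each later strip is the outer shape of the one before; $\nu$ is the outer shape of
$S_1$. Superimposing the strips gives a level tableau $D$ of shape $\nu/\lambda$. By (L.1) and
(L.2), every level tableau of that shape arises exactly once, $S_q$ being its entries equal to
$q$. Clearly $\lwt D=\prod_q\lwt S_q$.

Finally, $u(D)$ and $u(S_n)\cdots u(S_1)$ have the same factors. Two of them appear in opposite
orders only if they come from entries $q<q'$ in columns $c>c'$, respectively. Then
$(q'-c')-(q-c)\geq2$, so they commute by Lemma~\ref{lem:relations}. Hence
$u(S_n)\cdots u(S_1)=u(D)$.
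\end{proof}

\end{document}
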